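# Full and higher theta lifts of unitary representations for dual pairs of type II

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mínguez determined the cosocle of the full theta lift for the dual pair $(\mathrm{GL}_n(D),\mathrm{GL}_m(D))$. For every irreducible unitary representation and all $n,m$, we determine the full lift itself, as an explicit induced representation, and the semisimplifications of all higher lifts. This proves a conjecture of K. Wu. We also determine the projective dimension of the Weil representation over either member of the pair.

## 1. Introduction

Let $F$ be a non-archimedean local field and $D$ a central division algebra of dimension $e^2$ over $F$. Put $G_n=\mathrm{GL}_n(D)$ and $\nu=|\mathrm{Nrd}|^e$. Representations are smooth and complex. We write $\times$ for normalized parabolic induction, $1_n$ for the trivial representation of $G_n$, and $[X]$ for a class in the Grothendieck ring.

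The Weil representation $\omega_{n,m}$ of $G_n\times G_m$ acts on $\mathcal S(M_{n,m}(D))$ by
$$(g,h)\Phi(x)=\nu(g)^{-m/2}\nu(h)^{n/2}\Phi(g^{-1}xh).$$
For an irreducible representation $\pi$ of $G_n$, put
$$\Theta_i(\pi)=H_i(G_n,\omega_{n,m}\otimes\pi^\vee)=\big(\mathrm{Ext}^i_{G_n}(\omega_{n,m},\pi)_{\rm sm}\big)^\vee .$$
These are representations of $G_m$ of finite length, and $\Theta(\pi)=\Theta_0(\pi)$ is the full theta lift.

### Previous results

Mínguez [Mi] proved that $\Theta(\pi)$ is zero or has irreducible cosocle, and he gave the Langlands parameter of the cosocle. The main later results are as follows. Put $s_0=(1+e(m-n))/2$.

* Adams, Prasad and Savin [APS] computed $\sum(-1)^i[\Theta_i(\pi)]$.
* Extending Fang, Sun and Xue [FSX], Chen, Li, Long, Tang and Zou [CLLTZ] computed all $\Theta_i(\pi)$ when $D=F$, $m\ge n$, and $L(s,\pi)$ or $L(s,\pi^\vee)$ is holomorphic at $s_0$. They also treated characters, and proved that $\omega_{n,m}$ is $G_n$-projective exactly when $m\ge 2n-1$.
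* Wu [Wu] proved that the cosocle has multiplicity one in $\Theta(\pi)$. He computed $\Theta(\pi)$ for $\pi$ of Arthur type when the pole at $s_0$ is at most simple. For higher-order poles he conjectured an irreducibility criterion. He proved its reducibility half for $m=n$ and $D=F$, and its irreducibility half for powers of one Speh representation.
* Droschl [Dr] computed the higher lifts of ladder representations and, in equal rank, of representations with balanced multisegment. In these cases too the pole is at most simple.

We treat the whole unitary dual, with poles of any order, in all degrees and for all $n,m$.

### New results

For real $x,y$ with $y-x\in\mathbb Z$, let $Z[x,y]$ be the character $\nu^{(x+y)/2}$ of $G_{y-x+1}$. By convention it is $1_0$ if $y=x-1$, and $0$ if $y<x-1$.

Let $I=\{x_1<\dots<x_l\}$ and $J=\{y_1<\dots<y_l\}$ lie in one coset of $\mathbb Z$. Let $\langle I;J\rangle$ be the irreducible representation with Zelevinsky segments $[\nu^{x_i},\nu^{y_i}]$, empty segments being omitted. Put $\langle I;J\rangle=0$ if $y_i<x_i-1$ for some $i$.

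The Speh representation $u(l,t)$ is the Langlands quotient of $\nu^{(t-1)/2}\mathrm{St}_l\times\dots\times\nu^{(1-t)/2}\mathrm{St}_l$. Equivalently,
$$u(l,t)=\langle -J;J\rangle,\qquad J=\{\tfrac{t-l}2,\tfrac{t-l}2+1,\dots,\tfrac{t+l}2-1\}.$$
Put $b=(m-n-1)/2$. Call $u(l,t)$ **critical** if $\frac{t-l}2-b$ is a positive integer, and in that case put
$$u^+(l,t)=\langle (-J)\cup\{-b\};\,J\cup\{b\}\rangle .$$

Every irreducible unitary $\pi$ is uniquely a product of unitary Speh representations and complementary series, and all such products are irreducible [Ta1, Se, BHLS]. The factors that are critical $u(l,t)$ are the **critical blocks** of $\pi$.

A pole of $L(s,\pi)$ at $s_0$ corresponds to a Langlands segment ending at $\nu^{-b-1}$. So for $m\ge n$ the critical blocks are Wu's exceptional blocks. Their number is the order of the pole of $L(s,\pi)$, and also of $L(s,\pi^\vee)$.

**Theorem A.** *Let $n,m\ge0$ and let $\pi$ be an irreducible unitary representation of $G_n$. Define representations $P_l$ of $G_m$ as follows.*

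* *$P_0=1_{m-n}\times\pi^\vee$ if $m\ge n$, and $P_0=0$ otherwise.*
* *Let $l\ge1$. If $\pi$ has a critical block $u(l,t)$, take $t$ maximal, write $\pi=\pi'\times u(l,t)$, and put $P_l=\pi'^\vee\times u^+(l,t)$. Otherwise put $P_l=0$.*

*Then:*

1. *$[\Theta_i(\pi)]=[P_i]+[P_{i+1}]$ for every $i\ge0$.*
2. *If no critical block has $l=1$, then $\Theta(\pi)\cong P_0$. Otherwise write $\pi=\pi'\times1_t$, with $1_t$ critical and $t$ maximal. Then*
$$\Theta(\pi)\cong Z[-b,\tfrac{t-1}2]\times\pi'^\vee\times Z[\tfrac{1-t}2,b].$$

For example, if $m=n=6$, then $\Theta(1_2\times1_4)\cong\nu1_2\times1_2\times\nu^{-1}1_2$.

For $m\ge n$, every $u^+(l,t)$ is nonzero, and the two segments in (2) are linked. This gives the following.

**Corollary B.** *Let $m\ge n$ and let $\pi$ be irreducible and unitary.*

1. *$\Theta(\pi)$ is irreducible if and only if every critical block $u(l,t)$ has $l>1$.*
2. *For $i\ge1$, $\Theta_i(\pi)\ne0$ if and only if some critical block has $l\in\{i,i+1\}$. In particular, all higher lifts vanish if and only if $L(s,\pi)$ is holomorphic at $s_0$.*

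Part (1) proves [Wu, Conjecture 1.7]. Part (2) answers the question about unitary representations in [CLLTZ, §1.6].

The next theorem gives the sharp vanishing bound over all irreducible $\pi$, unitary or not. It answers a question in [CLLTZ, §1.5].

**Theorem C.** *For all $n,m$, the projective dimension of $\omega_{n,m}$ as a smooth representation of $G_n$ is*
$$d(n,m)=\max\{d\in\mathbb Z_{\ge0}: d(d+m-n+1)\le n\}.$$

For non-unitary $\pi$ we do not determine $\Theta(\pi)$ in general, although Theorem 4.1 applies to many such $\pi$.

**Method.** We insert the critical blocks one at a time and deform only the new block. An algebraic form of the Godement–Jacquet zeta integral compares the lifts before and after the insertion. Dimension shifting reduces this comparison to standard modules. We borrow three ideas: pulling factors out of the lift [CLLTZ, Wu], the acyclicity of standard modules [Dr], and comparing two filtrations related by Fourier transform [FSX, Wu].

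## 2. Known facts

From now on $a,b$ are real numbers with $c=b-a+1\in\mathbb Z$. The **line** is the set of characters $\nu^x$ of $G_1$ with $x\in b+\mathbb Z$. A segment written $[x,y]$ lies on the line, begins at $x$ and ends at $y$.

We write $r_{j,k}$ for normalized Jacquet functors. The essentially square-integrable representation $\delta[x,y]$ has Jacquet modules $\delta[z+1,y]\boxtimes\delta[x,z]$.

Facts about representations supported on the line are the same for $D$ as for a field, since the Iwahori–Hecke algebra of $G_n$ is an affine Hecke algebra of type $\mathrm{GL}_n$.

**(F1)** [Ze; LM2] Every irreducible representation is a quotient of its standard module. This is the product of the essentially square-integrable representations attached to its Langlands segments. The factors on the line may be ordered by decreasing ends, and the other factors may be placed first.

The Langlands multisegments of the constituents of a standard module arise by repeatedly replacing two linked segments by their union and intersection. The same holds for the Zelevinsky multisegments of the constituents of a product $\prod Z[x_i,y_i]$.

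**(F2)** [LM1; KL], after applying the Zelevinsky involution. We have
$$[\langle I;J\rangle]=\det\big([Z[x_i,y_j]]\big).$$
The sum of the Jacquet modules $r_{j,k}\langle I;J\rangle$ is
$$\bigoplus\ \langle I;\{z_i\}\rangle\boxtimes\langle\{z_i+1\};J\rangle,$$
taken over $z_1<\dots<z_l$ with $x_i-1\le z_i\le y_i$.

The cuspidal support of the right factor determines $\{z_i\}$. It is the nonempty segment $[z+1,y]$ exactly when
$$y\in J,\qquad z\notin J,\qquad \{z_i\}=(J\setminus\{y\})\cup\{z\}.$$
Similarly, the left factor can be the character $\nu^x$ of $G_1$ only if $x\in I$ and $x+1\notin I$.

**(F3)** A special case of the Jantzen–Mínguez rule [LM2, §5]. Let $\sigma$ be irreducible, with a Zelevinsky segment $[x,y]$.

* If $\sigma$ has no Zelevinsky segment $[x+1,y']$ with $y'>y$, then $\sigma\hookrightarrow\nu^x\times\sigma'$ for some irreducible $\sigma'$.
* If $\sigma$ has no Zelevinsky segment $[x',y-1]$ with $x'<x$, then $\sigma\hookrightarrow\sigma'\times\nu^y$ for some irreducible $\sigma'$.

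**(F4)** For $\alpha,\beta\in b+\mathbb Z$ and $l\ge1$ with $\beta\ge\alpha-l+1$, put
$$S(\alpha,\beta;l)=\langle\{\alpha-l+1,\dots,\alpha\};\{\beta,\dots,\beta+l-1\}\rangle .$$
This is a twist of a Speh representation. Its Langlands segments are the successive translates $[\alpha-l+1,\alpha],\dots,[\beta,\beta+l-1]$. In particular,
$$Z[x,y]=S(x,y;1),\qquad\delta[x,y]=S(y,x;y-x+1),\qquad u(l,t)=S(\tfrac{l-t}2,\tfrac{t-l}2;l).$$
Tadić [Ta2] proved that a product of two such representations can reduce only if the four endpoints of the extreme Langlands segments of one are all strictly smaller than the corresponding endpoints of the other. Hence
$$S(\alpha,\beta;l)\times S(\alpha',\beta';l')\ \text{ is irreducible if }\ \alpha\le\alpha'\text{ and }\beta'\le\beta .$$
The factors of an irreducible product commute.

**(F5)** We have $H_i(G_j,-)=0$ for $i>j$, and representations of finite length have finite-dimensional homology.

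Let $\rho$ be irreducible with cuspidal support $[x,y]$, each exponent occurring once, and suppose it has $k$ Zelevinsky segments. Then $Z[x,y]^{-1}\otimes\rho$ is a generalized Steinberg representation. Its homology under $\mathrm{PGL}_{y-x+1}(D)$ is one-dimensional and lies in degree $k-1$ [Or, Theorem 1].

## 3. Kudla's filtration

Put $\Omega^{a,b}_n=\omega_{n,n+c}\otimes(\nu^{-(a+b)/2}\boxtimes\nu^{(a+b)/2})$, and let it be zero if $n+c<0$. For any smooth representation $X$ of $G_n$, define
$$T_i(X)=T^{a,b}_i(X)=H_i(G_n,\Omega_n^{a,b}\otimes X).$$
Thus $T_*(1_0)=Z[a,b]$, in degree $0$. If $-a=b=(m-n-1)/2$, then $\Theta_i(\pi)=T_i(\pi^\vee)$.

Write $m=n+c$. Kudla's filtration [Ku] of $r_{n-k,k}(\Omega_n^{a,b})$ is $F_0\subset\dots\subset F_k$, with
$$F_j/F_{j-1}\cong\mathrm{Ind}\big(\Omega^{a,b+j}_{n-k}\otimes\mathcal S(G_{k-j})\otimes Z[b+1,b+j]^{-1}\big).\tag{3.1}$$
Here $\mathcal S(G_{k-j})$ is the regular bimodule. The induction is from the standard parabolic subgroups of type $(k-j,j)$ in $G_k$ and $(m-k+j,k-j)$ in $G_m$.

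There is a **mirror version** for $r_{k,n-k}$. In it the orders of the blocks are reversed, and the pieces involve $\Omega_{n-k}^{a-j,b}$ and $Z[a-j,a-1]^{-1}$. The mirror version is [Mi, Proposition 3.2] in our normalization.

The two versions are exchanged by inverse transposition $\mathrm{GL}_n(D)\to\mathrm{GL}_n(D^{\rm op})$, followed by conjugation by the longest Weyl element. This reverses products, inverts $\nu$, and preserves the Weil representation by Fourier transform.

For a representation $Y$ of $G_k$ and $y=b+j$, put
$$E^y_*(Y)=H_*\big(G_j,\ Z[b+1,y]^{-1}\otimes r_{k-j,j}Y\big).$$
Shapiro's lemma gives
$$T_*(X\times Y)=H_*\big(G_{n-k}\times G_k,\ F_k\otimes(X\boxtimes Y)\big).$$
By Shapiro's lemma again and the Künneth formula, the $j$-th graded piece has homology
$$T^{a,y}_*(X)\times E^y_*(Y),\qquad y=b+j,\tag{3.2}$$
graded by total degree. The subobject $F_0$ contributes $T_*(X)\times Y$. All of this is natural in $X$ and $Y$. Taking $X=1_0$ shows that $T_i$ preserves finite length.

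The next lemma is a form of [CLLTZ, Corollary 3.5].

**Lemma 3.1.** *Let $X$ be smooth and $Y$ of finite length.*

1. *If no constituent of $Y$ has a Langlands segment beginning at $b+1$, then $T_i(X\times Y)\cong T_i(X)\times Y$.*
2. *If no constituent of $Y$ has a Langlands segment ending at $a-1$, then $T_i(Y\times X)\cong Y\times T_i(X)$.*

*Both isomorphisms are natural in $X$.*

*Proof.* For (1), let $M$ be the standard module of a constituent of $Y$, and let $j\ge1$. By the geometric lemma, the support of any right factor of $r_{k-j,j}M$ is a sum of segments, none beginning at $b+1$. So it is not $[b+1,b+j]$. The same then holds for $Y$, and the action of the Bernstein centre gives $E^{b+j}_*(Y)=0$. Now use (3.2). Part (2) is the mirror statement. ∎

**Remark.** Unitarity is needed in Corollary B(2), even when $m=n$. Let $\rho$ be irreducible with Langlands segments $[-\frac32,-\frac12]$ and $[-\frac12,\frac12]$. By [Ta2], $\sigma=\nu^{1/2}\times\rho$ is irreducible. Both $L(s,\sigma)$ and $L(s,\sigma^\vee)$ have a pole at $1/2$. Yet for $m=n=5$, the two parts of Lemma 3.1 give $T_i(\sigma)=0$ for $i>0$.

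## 4. Inserting a Speh representation

In this section $c\ge0$. Fix $\tau=S(\alpha,\beta;l)=\langle I;J\rangle$ with $\alpha<a$ and $b<\beta$. Put
$$\tau^+=\langle I\cup\{a\};J\cup\{b\}\rangle,\qquad\theta=Z[a,b]\times\tau .$$
The representation $\theta$ is irreducible by (F4).

Let $\mathcal C$ be the category of finite-length representations whose constituents have the following property: every Langlands segment $[x,y]$ on the line satisfies $x\le\beta$ and $y\ge\alpha$. By (F1), $\mathcal C$ is closed under products and contains the standard modules of its irreducible objects.

**Theorem 4.1.** *Let $X\in\mathcal C$, and put*
$$p_l(X)=(-1)^l\Big([Z[a,b]\times X]-\sum_{i<l}(-1)^i[T_i(X)]\Big).$$

1. *For $i\notin\{l-1,l\}$, we have $T_i(X\times\tau)\cong T_i(X)\times\tau$.*
2. *For $i\in\{l-1,l\}$, we have*
$$[T_i(X\times\tau)]=[T_i(X)\times\tau]+[X\times\tau^+]-p_l(X)[\tau].$$
3. *If $l=1$, then $T_0(X\times\tau)\cong Z[a,\beta]\times X\times Z[\alpha,b]$.*

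The proof has five steps.

### Step 1. Deforming $\tau$

Let $A$ be the local ring of $\mathbb C[v,v^{-1}]$ at $v=1$. In this section $s=v-1$. For a representation $\rho$, let $\rho_A$ be $\rho\otimes_{\mathbb C}A$ twisted by $g\mapsto v^{\mathrm{val}(\mathrm{Nrd}\,g)}$.

For $y\in J$ put $\tau_y=\langle I;(J\setminus\{y\})\cup\{b\}\rangle$. We claim that for $y>b$,
$$E^y_i(\tau_A)=\begin{cases}\tau_y,\text{ with }s\text{ acting by }0,&\text{if }y\in J\text{ and }i=y-\beta,\\0&\text{otherwise.}\end{cases}\tag{4.1}$$

Decompose the Jacquet module of $\tau$ by (F2). Suppose that a right factor $\rho$ has support different from $[b+1,y]$. Then some element of the Bernstein centre kills $Z[b+1,y]$ and acts on $\rho_A$ by a unit of $A$. So this summand contributes nothing.

A summand with right support $[b+1,y]$ exists exactly when $y\in J$. It is $\tau_y\boxtimes\rho$, where $\rho$ has the $y-\beta+1$ Zelevinsky segments
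$$[b+1,\beta],\ [\beta+1,\beta+1],\ \dots,\ [y,y].$$
A uniformizer of $F$, viewed in the centre, acts on $Z[b+1,y]^{-1}\otimes\rho_A$ by a positive power $v^N$. The element $v^N-1$ generates $sA$. So the homology of the cyclic group generated by the uniformizer is the reduction modulo $s$, in degree $0$. The centre is compact modulo this cyclic group, and (F5) gives (4.1).

For $X\in\mathcal C$, put
$$U_i(X)=T_i(X\times\tau_A),\qquad V_i(X)=T_i(X)\times\tau_A .$$
These are the homology groups attached in §3 to $F_k$ and $F_0$, with $Y=\tau_A$. Let $K_i(X)$ be the one attached to $F_k/F_0$. All three are $A$-linear homological $\delta$-functors of $X$, related by a long exact sequence.

For $y\in J$, no constituent of $X$ has a Langlands segment beginning at $y+1$. Lemma 3.1 gives $T_*^{a,y}(X)=Z[a,y]\times X$, in degree $0$. By (3.2) and (4.1), $K_*(X)$ is therefore the homology of a complex with terms
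$$C_y(X)=Z[a,y]\times X\times\tau_y\quad\text{in degree }y-\beta\qquad(y\in J).\tag{4.2}$$
In particular $sK_i=0$ for all $i$, and $K_i=0$ for $i\ge l$. Expanding the determinant for $[\tau^+]$ along the row indexed by $a$ gives
$$\sum_i(-1)^i[K_i(X)]=[X]\big([\theta]+(-1)^{l-1}[\tau^+]\big).\tag{4.3}$$

Each $V_i$ is $A$-torsion-free, so the connecting maps $K_{i+1}\to V_i$ vanish. We obtain exact sequences
$$0\to V_i\xrightarrow{\ \iota\ }U_i\to K_i\to0 .$$
Since $sU_i\subset\iota V_i$, we can define
$$\zeta_i=\iota^{-1}\circ s:\ U_i\longrightarrow V_i .$$
The $\zeta_i$ form a morphism of $\delta$-functors, because $\iota$ and $s$ do and $\iota$ is injective. Note that $\zeta_i$ is surjective if and only if the surjection $U_i/sU_i\to K_i$ is bijective.

Put $N_i=\ker\zeta_i=\ker(s|U_i)$. It embeds in $K_i$. The module $L=\zeta_i(U_i)$ is torsion-free and satisfies $sV_i\subset L\subset V_i$. Computing $[V_i/sL]$ in two ways gives $[L/sL]=[V_i/sV_i]$. Hence
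$$[U_i(X)/sU_i(X)]=[T_i(X)\times\tau]+[N_i(X)].\tag{4.4}$$
Finally, the sequence $0\to\tau_A\xrightarrow{s}\tau_A\to\tau\to0$ gives
$$0\to U_i(X)/sU_i(X)\to T_i(X\times\tau)\to N_{i-1}(X)\to0.\tag{4.5}$$

### Step 2. The case $X=1_0$

**Claim.** *$N_i(1_0)=0$ for $i\ne l-1$, and $N_{l-1}(1_0)\cong\tau^+$.*

We omit the argument $1_0$. Call $x$ a *first exponent* of a representation if one of its Jacquet modules has a constituent $\nu^x\boxtimes\sigma'$, with $\nu^x$ on $G_1$. Define *last exponents* similarly. By (F2) and the geometric lemma, the first exponents of $C_y$ lie in $\{a,\alpha\}$.

The mirror version of Step 1 describes the same modules $U_i$. It gives an exact sequence $0\to\tau_A\times Z[a,b]\to U_0\to K'_0\to0$, and $U_i\cong K_i'$ for $i>0$. Here $K'_*$ is the homology of a complex with terms
$$\langle(I\setminus\{x\})\cup\{a\};J\rangle\times Z[x,b]\qquad(x\in I).$$
The last exponents of these terms lie in $\{b,\beta\}$.

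Let $\sigma\ne\theta$ be a constituent of some $K_i$. Since $K_i$ is a quotient of $U_i/sU_i$, the representation $\sigma$ is also a constituent of $K'_i$. So its first exponents lie in $\{a,\alpha\}$ and its last exponents lie in $\{b,\beta\}$.

By (F1), the Zelevinsky multisegment of $\sigma$ pairs the beginnings $I\cup\{a\}$ with the ends $J\cup\{b\}$. (The pair $[a,b]$ is empty if $c=0$.) By (F3), the ends paired with the elements of $I$ are in increasing order. So are the beginnings paired with the elements of $J$. As $a$ is the largest beginning, it is paired with $b$ or with $\max J$, and this choice determines the pairing. The first choice gives $\theta$. Therefore $\sigma=\tau^+$.

We now locate these two constituents in the complex (4.2).

* *$\tau^+$ does not occur in $C_y$ for $y<\max J$.* The operations in (F1) can only lower the end paired with $a$.
* *$\theta$ does not occur in $C_y$ for $y>\beta$.* A Jacquet module of $\theta$ has a right factor with support $[b+1,\beta]$. Every nonempty right factor of $Z[a,y]$ involves $\nu^y$. So in $C_y$ such a factor would have to come from $\tau_y$ alone. This is impossible by (F2), since $b$ is already an end of $\tau_y$.

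Together with (4.3), this gives
$$[K_i]=\delta_{i,0}[\theta]+\delta_{i,l-1}[\tau^+].$$
For $i>0$ we have $V_i=0$ and $N_i=K_i$, as claimed.

For $i=0$, the surjection $U_0/sU_0\to K_0$, formula (4.4) and the embedding $N_0\hookrightarrow K_0$ give
$$[K_0]-[\theta]\le[N_0]\le[K_0].$$
Suppose $[N_0]=[K_0]$. Then $U_0=\iota V_0\oplus N_0$, so $T_0(\tau)\cong\theta\oplus N_0$ with $N_0\ne0$. This contradicts Mínguez's theorem that $T_0(\tau)$ has irreducible cosocle. So $[N_0]=[K_0]-[\theta]$, and the claim follows.

### Step 3. Standard modules

**Claim.** *If $M\in\mathcal C$ is a standard module, then $\zeta_i(M)$ is surjective for all $i$ and injective for $i\ne l-1$.*

By (F1), write $M=M_+\times M_-$, where $M_-$ is the product of the factors $\delta[x,y]$ with $y<a$. No segment of $M_+$ ends at $a-1$. No segment of $M_-$ begins at $b+1$, because $a\le b+1$. Lemma 3.1 gives
$$T_*(M)=M_+\times Z[a,b]\times M_-\quad\text{in degree }0 .$$
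In particular $V_i(M)=0$ for $i>0$.

Let $\delta$ be a factor of $M_-$. By (F4) and the definition of $\mathcal C$, the representation $\delta\times\tau$ is irreducible. The standard intertwining operator is nonzero and rational in $v$ [Wa, IV.1]. After multiplication by a power of $s$, it gives a map $\delta\times\tau_A\to\tau_A\times\delta$ that is nonzero modulo $s$, hence bijective modulo $s$. The invariants under any compact open subgroup are finite free $A$-modules, so the map is an isomorphism.

Thus $M\times\tau_A\cong M_+\times\tau_A\times M_-$. Lemma 3.1 gives an $A$-linear isomorphism
$$U_i(M)\cong M_+\times U_i(1_0)\times M_- .$$
By Step 2, $N_i(M)=0$ for $i\neq l-1$, and $[N_{l-1}(M)]=[M\times\tau^+]$.

It remains to show that $\zeta_0(M)$ is surjective. For $i>0$ we have $K_i(M)=N_i(M)$. So (4.3) gives
$$[K_0(M)]=[M\times\theta]+[N_0(M)].$$
By (4.4), this is also the class of $U_0(M)/sU_0(M)$. The surjection $U_0(M)/sU_0(M)\to K_0(M)$ is therefore bijective, which proves the claim.

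### Step 4. Dimension shifting

**Claim.** *For every $X\in\mathcal C$, the map $\zeta_i(X)$ is surjective for $i\le l-1$ and injective for $i\le l-2$.*

Let $(*_i)$ be the statement that $\zeta_i$ is surjective and $\zeta_{i-1}$ is injective on all of $\mathcal C$. It is trivial for $i=-1$. Let $0\le i\le l-1$ and assume $(*_{i-1})$. We apply the four lemma to the morphism $\zeta$ of long exact sequences, displaying only the $U$-rows.

First let $X$ be irreducible, and choose $0\to X'\to M\to X\to0$ with $M$ its standard module. By Step 3 and $(*_{i-1})$, the row
$$U_i(M)\to U_i(X)\to U_{i-1}(X')\to U_{i-1}(M)$$
shows that $\zeta_i(X)$ is surjective. Likewise, the row
$$U_{i-1}(X')\to U_{i-1}(M)\to U_{i-1}(X)\to U_{i-2}(X')$$
shows that $\zeta_{i-1}(X)$ is injective.

For general $X$, use induction on the length. Choose $0\to X'\to X\to X''\to0$ with both assertions known for $X'$ and $X''$. The row
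$$U_i(X')\to U_i(X)\to U_i(X'')\to U_{i-1}(X')$$
gives the surjectivity of $\zeta_i(X)$. The row
$$U_i(X'')\to U_{i-1}(X')\to U_{i-1}(X)\to U_{i-1}(X'')$$
gives the injectivity of $\zeta_{i-1}(X)$. This proves $(*_i)$.

### Step 5. Conclusion

We have $U_i\cong V_i$ through $\zeta_i$ for $i\le l-2$, and through $\iota$ for $i\ge l$. So $N_i(X)=0$ for $i\ne l-1$, and (4.5) gives part (1) of the theorem.

For $i\le l-1$, Step 4 gives $K_i\cong U_i/sU_i$. Substituting (4.4) into (4.3) yields
$$[N_{l-1}(X)]=[X\times\tau^+]-p_l(X)[\tau].$$
Part (2) now follows from (4.4) and (4.5).

If $l=1$, then $T_0(X\times\tau)\cong K_0(X)$, and the complex (4.2) has the single term $Z[a,\beta]\times X\times Z[\alpha,b]$. This is part (3). ∎

## 5. Proof of Theorem A

Take $-a=b=(m-n-1)/2$, so that $c=m-n$. Put $\sigma=\pi^\vee$. Each $u(l,t)$ is self-dual, so $\sigma$ has the same critical blocks as $\pi$.

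A factor of $\sigma$ whose support meets the line is of the form $u(l,t)$. Indeed, a unitary square-integrable representation with a real twist on the line is some $\mathrm{St}_l$. Complementary series built from $u(l,t)$ have exponents outside $\frac12\mathbb Z$.

### 5.1. The case $m\ge n$

Write
$$\sigma=\sigma_0\times\tau_1\times\dots\times\tau_r .$$
Here $\sigma_0$ has no critical block, and the critical blocks $\tau_k=u(l_k,t_k)=S(-\beta_k,\beta_k;l_k)$ are ordered so that $b<\beta_1\le\dots\le\beta_r$. We use induction on $r$.

Every Langlands segment of $\sigma_0$ on the line has beginning $\le b$ and end $\ge a$. By Lemma 3.1, $T_*(\sigma_0)=Z[a,b]\times\sigma_0$, in degree $0$. This settles $r=0$.

For $r>0$, put $X=\sigma_0\times\tau_1\times\dots\times\tau_{r-1}$, $\tau=\tau_r$ and $l=l_r$. By the choice of order, $X$ lies in the category $\mathcal C$ attached to $\tau$. Let $P_i^X$ be the representations that Theorem A attaches to $X^\vee$.

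By induction $[T_i(X)]=[P_i^X]+[P^X_{i+1}]$, so $p_l(X)=[P^X_l]$. Moreover, $t_r$ is maximal among the critical blocks with first parameter $l$. Hence
$$[P_l]=[X\times\tau^+],\qquad [P_i]=[P_i^X\times\tau]\quad(i\ne l).$$
Theorem 4.1(1) and (2) now give Theorem A(1).

If $l=1$, Theorem A(2) is Theorem 4.1(3). If $l>1$, then $T_0(\sigma)\cong T_0(X)\times\tau$. By (F4), $\tau$ commutes with $Z[-\beta_k,b]$ for every $k$. So Theorem A(2) follows from the induction hypothesis.

### 5.2. The case $m<n$

We descend in $c$, using a version of the Bernstein–Zelevinsky derivative that also makes sense over $D$.

Let $\mathrm{st}_k$ be the Steinberg representation of $\mathrm{GL}_k$ over the residue field of $D$, inflated to $\mathrm{GL}_k(\mathcal O_D)$. Put
$$W_k(Y)=\mathrm{Hom}_{\mathrm{GL}_k(\mathcal O_D)}(\mathrm{st}_k,Y),\qquad X^{(k)}=W_k(r_{n-k,k}X).$$
These functors are exact.

The Harish-Chandra restriction of a Steinberg representation is Steinberg. By the Iwasawa decomposition, $W_{j+k}(Y\times Y')\cong W_j(Y)\otimes W_k(Y')$ naturally. So, by the geometric lemma, $(X\times X')^{(k)}$ is filtered by the representations $X^{(j)}\times X'^{(k-j)}$.

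On an unramified character, $W_k$ is one-dimensional for $k\le1$ and zero for $k\ge2$. Thus $Z[x,y]^{(1)}=Z[x,y-1]$, and the higher derivatives of $Z[x,y]$ vanish. This gives the following rule.

> **(R)** If a class is written as a homogeneous polynomial of degree $k$ in the symbols $[Z[x,y]]$, its $k$-th derivative is obtained by replacing each $y$ by $y-1$. Its higher derivatives vanish.

The rule respects our conventions for $y<x$. By (F2), it applies to every $\langle I;J\rangle$.

The Fourier transform identifies $\omega_{n,m}$ with $\omega_{m,n}$, exchanging the two groups. It therefore identifies $\Omega_n^{a,b}$ with $\Omega_m^{1-a,-1-b}$. So (3.1) also filters the Jacquet module $r_{m-k,k}(\Omega^{a,b}_n)$ taken on the $G_m$-side. The pieces are
$$\mathrm{Ind}\big(\Omega^{a,b-j}_{n-k+j}\otimes\mathcal S(G_{k-j})\otimes Z[b-j+1,b]\big).$$
The functor $W_k$ kills the pieces with $j\ge2$. Tensoring with $X$ and taking $G_n$-homology gives a long exact sequence
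$$\cdots\to T_i^{a,b}(X^{(k)})\to T^{a,b}_i(X)^{(k)}\to T_i^{a,b-1}(X^{(k-1)})\to\cdots\tag{5.1}$$

Now let $c<0$, and assume Theorem A for the difference $c+1$. By Lemma 3.1, we may remove the factors of $\sigma$ that lie off the line. They commute with irreducible representations on the line. So assume that $\sigma=\prod_j u(l_j,t_j)$ lies on the line, and put
$$\tilde\sigma=\nu^{1/2}\prod_j u(l_j,t_j+1),\qquad k=1+\sum_j l_j .$$
The Zelevinsky segments of $\tilde\sigma$ are those of $\sigma$ with each end raised by one. By (R), $\tilde\sigma^{(k)}=0$ and $\tilde\sigma^{(k-1)}\cong\sigma$. Applying (5.1) with $b+1$ in place of $b$ gives
$$T_i^{a,b}(\sigma)\cong T_i^{a,b+1}(\tilde\sigma)^{(k)}.\tag{5.2}$$

Up to the twist by $\nu^{1/2}$, the representation $T_i^{a,b+1}(\tilde\sigma)$ is given by Theorem A for $c+1$. The block $u(l,t+1)$ is critical for $c+1$ exactly when $u(l,t)$ is critical for $c$. Hence the formulas for $T^{a,b+1}_i(\tilde\sigma)$ are the asserted formulas for $T_i^{a,b}(\sigma)$ with every end raised by one.

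By (F2), each term in these formulas is homogeneous of degree $k$. So (5.2) and (R) prove Theorem A(1).

In Theorem A(2), at most one piece survives in the filtration of the $k$-th derivative of the product. It is the product, in the same order, of the same factors with all ends lowered by one. This proves (2), and Theorem A is complete. ∎

## 6. Proof of Theorem C

Keep $-a=b=(c-1)/2$, with $c=m-n$ fixed.

**Upper bound.** Suppose that $T_{h_0}$ is nonzero on some irreducible representation of $G_n$, with $h_0\ge1$. Choose $n'\le n$ minimal such that some $T_h$ with $h\ge h_0$ is nonzero on an irreducible representation of $G_{n'}$. For this $n'$, take $h$ maximal, and choose an irreducible $\sigma$ with $T_h(\sigma)\neq0$. Then $T_h$ is left exact on finite-length representations of $G_{n'}$.

Suppose $\sigma\hookrightarrow\sigma'\times\rho$, with $\sigma'$ irreducible and $\rho\ne\nu^{b+1}$ cuspidal. Lemma 3.1 and the minimality of $n'$ give
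$$T_h(\sigma)\hookrightarrow T_h(\sigma')\times\rho=0,$$
a contradiction. Similarly, $\sigma\hookrightarrow\rho\times\sigma'$ with $\rho$ cuspidal forces $\rho=\nu^{a-1}$. In particular $\sigma$ is supported on the line. By (F3), its Zelevinsky segments have two properties:

* The largest beginning is $a-1$.
* For every segment $[x,y]$ with $y\ne b+1$, there is a segment $[x',y-1]$ with $x'<x$.

By (3.2) with $X=1_0$, we have $E_h^{b+j}(\sigma)\neq0$ for some $j$. By (F5), $j\ge h$. So $\nu^{b+j}$ lies in the support of $\sigma$, and some segment ends at $b+d$ with $d\ge h$.

Starting from this segment, the second property produces $d$ segments with ends $b+d,\dots,b+1$ and strictly decreasing beginnings. By the first property, each has length at least $d+c+1$. Therefore
$$d(d+c+1)\le n'\le n,$$
and so $h_0\le d\le d(n,m)$.

**Lower bound.** Suppose $d=d(n,m)\ge1$, and put $t=d+c+1$. We have $d+c\ge0$: if $c<0$, the integer $-c$ satisfies the inequality defining $d(n,m)$. It follows that $t\ge1$, that $u(d,t)$ is critical, and that $u^+(d,t)\ne0$.

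Let $\pi$ be the product of $u(d,t)$ and $n-dt$ copies of a nontrivial unitary character of $G_1$. Theorem A gives $\Theta_d(\pi)\ne0$. So the projective dimension is at least $d(n,m)$.

**From vanishing to projective dimension.** We argue as in [CLLTZ]. Let $K\subset G_m$ be compact and open. The filtration (3.1) with $k=n$ shows that $\omega_{n,m}^K$ is finitely generated over $G_n$, since parabolic induction preserves finite generation.

For irreducible $\pi$, the space $\mathrm{Ext}^i_{G_n}(\omega_{n,m}^K,\pi)$ is dual to $\Theta_i(\pi)^K$. By the upper bound, it vanishes for $i>d(n,m)$.

A finitely generated representation whose higher Ext groups into all irreducible representations vanish is projective [CS, Theorem A.1]. Apply this to the $d(n,m)$-th syzygy in a resolution of $\omega_{n,m}^K$ by finitely generated projectives. It follows that $\omega^K_{n,m}$ has projective dimension at most $d(n,m)$.

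Finally, $\omega_{n,m}$ is the direct sum of its $\mathrm{GL}_m(\mathcal O_D)$-isotypic components, and each is a $G_n$-direct summand of some $\omega_{n,m}^K$. So the same bound holds for $\omega_{n,m}$. ∎
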